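\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}

\newcommand\CC{{\mathbf C}}
\newcommand\QQ{{\mathbf Q}}
\newcommand\RR{{\mathbf R}}
\newcommand\TT{{\mathbf T}}
\newcommand\ZZ{{\mathbf Z}}
\newcommand\ee{{\mathrm e}}
\newcommand\ii{{\mathrm i}}
\newcommand\eps{\varepsilon}
\newcommand\SU{\mathrm{SU}(2)}
\newcommand\SL{\mathrm{SL}_2(\RR)}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{Linear group orbits in the Bohr compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the orbit closures and invariant measures of a connected semisimple linear group on the Bohr compactification of the space where it acts. For any connected, nonabelian, irreducible group it follows that all orbits are dense, except the bounded orbits in the vector space itself. This answers a question of Howe and Ziegler.
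\end{abstract}

\section{Introduction}

Let $V$ be a finite-dimensional real vector space and $W=V^*$ its dual. The Bohr compactification $bV$ is the compact group, written additively, of all characters $\omega:W\to\TT$. The continuous characters $\ee^{\ii\la\cdot,v\ra}$ form a dense copy of $V$ in it. If $V$ is a module over a Lie group $G$, then $G$ acts on $bV$ by $(g\omega)(u)=\omega(g^{-1}u)$. All modules below are real and finite-dimensional, and all measures on $bV$ are Radon.

Howe and Ziegler \cite{HZ} proved that if $G$ is noncompact simple and $V$ is nontrivial irreducible, then the orbit of each point of $V\setminus\{0\}$ is dense in $bV$. They asked whether the action on the much larger set $bV\setminus\{0\}$ is minimal, or uniquely ergodic. The new points are nonmeasurable functions, to which their oscillatory integrals do not apply. We show that both answers are positive, and that neither simplicity nor noncompactness is needed once the bounded orbits are set aside:

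\begin{theo}\label{Irr}
Let $G$ be a connected Lie group and $V$ an irreducible module on which $G$ acts through a nonabelian group. Let $V_0\subset V$ be the set of vectors with bounded orbit. Then
\begin{enumerate}
\item[\textup{(a)}] every $G$-orbit in $bV\setminus V_0$ is dense in $bV$;
\item[\textup{(b)}] Haar measure is the only $G$-invariant probability measure carried by $bV\setminus V_0$.
\end{enumerate}
\end{theo}

\noindent
The action is automatically nonabelian if $\dim V\geqslant3$. We have $V_0=V$ if the image of $G$ in $\mathrm{GL}(V)$ is bounded, and $V_0=\{0\}$ otherwise, as in the setting of \cite{HZ}. Thus even under a compact simple group, every discontinuous character has a dense orbit. By Bochner's theorem, (b) also shows that every $G$-invariant positive definite function on $W$ is continuous away from $0$, with no assumption of measurability.

We deduce Theorem \ref{Irr} in \S5 from two results on modules that need not be irreducible. For the first, suppose that \emph{the radical of $G$ acts unipotently}. This holds in every module if $G$ is semisimple, or more generally perfect, and it covers the nilpotent groups of \cite[Theorem 2]{HZ}. Replace $G$ by its image in $\mathrm{GL}(V)$. A Levi decomposition then gives $G=KN$, where $K$ is the product of the compact simple factors, and $N$ is the normal subgroup generated by the radical and the noncompact simple factors. For $\omega\in bV$ put
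\[
W_\omega=\{u\in W:\ \omega(nku)\text{ is independent of }n\in N\text{ and continuous in }k\in K\}.
\]
We shall see that this is a submodule. Let $V_\omega$ be its annihilator in $V$, so that $bV_\omega$ is its annihilator in $bV$. The map $k\mapsto k\omega$ is continuous from $K$ to $bV/bV_\omega$, and the image of Haar measure under it has a unique $bV_\omega$-invariant lift $\eta_\omega$ to $bV$.

\begin{theo}\label{Gen}
Let $G$ be a connected Lie group and $V$ a module on which its radical acts unipotently. Then
\begin{enumerate}
\item[\textup{(a)}] $\overline{G\omega}=K\omega+bV_\omega$ for every $\omega\in bV$;
\item[\textup{(b)}] $\nu=\int\eta_\omega\,d\nu(\omega)$ for every $G$-invariant probability measure $\nu$ on $bV$.
\end{enumerate}
\end{theo}

\noindent
This is a common extension of the two theorems of \cite{HZ}, whose existence is also asked about there. For orbits in $V$ itself, density can be decided with no hypothesis on the radical:

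\begin{theo}\label{Slab}
Let $G$ be a connected Lie group and $V$ any module. An orbit $Gv\subset V$ is Bohr dense in its affine hull if and only if it cannot be covered by finitely many slabs $\{w\in V:|\la u,w\ra|\leqslant c\}$, where $u\in W$ is nonconstant on $Gv$.
\end{theo}

We prove Theorems \ref{Gen} and \ref{Slab} in \S3 and \S4, after six lemmas in \S2. As in \cite{K,HZ}, density comes from measures on the orbit with small Fourier coefficients. When $K$ is trivial, and in particular for the question of Howe and Ziegler, the first three lemmas suffice. The other three deal with compact factors.

The closest earlier results concern duals of countable groups. Bekka and Francini \cite{BF} used Ratner's theorems to classify orbit closures and invariant measures on adelic solenoids, for groups over number fields that are generated by unipotents. Theorem \ref{Gen} with $K$ trivial is an analogue over $\RR$. On the compact side, OpenAI \cite[Theorem 2.3]{O} proved the analogue of Theorem \ref{Irr}(b) for the algebraic rotations of the plane of algebraic numbers. For its use on colorings of space, and related work of Davies, see \cite{KKV}. Continuity away from $0$ of \emph{measurable} radial positive definite functions goes back to Crum \cite{C}. We use none of these results.

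\section{Six lemmas}

For a map $P$ with values in a vector space, let $E(P)$ be the linear span of the differences $P(x)-P(x')$. In this section $W$ is any finite-dimensional real vector space, with a fixed norm, and $V=W^*$.

\begin{lemm}\label{Sums}
Let $X$ be a connected analytic manifold and $P:X\to W$ an analytic map.
\begin{enumerate}
\item[$(1)$] Every dense subset of $X$ contains points $x_1,\dots,x_e$ such that the map $X^e\to E(P)$, $(y_1,\dots,y_e)\mapsto\sum_l(P(y_l)-P(x_l))$, is a submersion at $(x_1,\dots,x_e)$.
\item[$(2)$] For $\omega\in bV$, the function $\omega\circ P$ is constant \textup(resp.\ continuous\textup) if and only if $\omega$ is trivial \textup(resp.\ continuous\textup) on $E(P)$.
\item[$(3)$] If $\sigma$ is an absolutely continuous probability measure on $X$, and $\ell_n$ are linear forms whose restrictions to $E(P)$ tend to infinity, then $\int\ee^{\ii\ell_n\circ P}d\sigma\to0$.
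\end{enumerate}
\end{lemm}

\begin{proof}
(1) A linear form that kills the image of $dP_x$ for a dense set of $x$ is constant on $P(X)$. So finitely many of these images span $E(P)$.

(2) The submersion has a continuous local section. Thus $\omega(h)=\prod_l\omega(P(y_l(h)))/\omega(P(x_l))$ for small $h\in E(P)$, with $y_l$ continuous. This gives ``only if'', and the converse is clear.

(3) By analyticity the map in (1) is a submersion almost everywhere, so it sends $\sigma^{\otimes e}$ to an absolutely continuous measure on $E(P)$. Apply the Riemann--Lebesgue lemma to this measure.
\end{proof}

\begin{lemm}\label{Position}
With $P$ as above, there are for every $r$ points $x_1,\dots,x_r\in X$ such that any linear subspace not containing $P(X)$ contains $P(x_j)$ for at most $\dim W$ indices $j$.
\end{lemm}

\begin{proof}
Let $D$ be the dimension of the span of $P(X)$. The $D$-tuples with linearly dependent images form a proper analytic subset of $X^D$. So for almost every $r$-tuple, a subspace containing $D$ of the $P(x_j)$ contains $P(X)$.
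\end{proof}

By an \emph{average} we mean a finitely supported probability measure $\lambda$. The integral $\lambda(f)$ then makes sense for any function $f$. Given a subspace $E\subset W$, the characters trivial on $E$ form a closed subset of $bV$, and those continuous on $E$ a $\sigma$-compact one, so both sets are Borel. Our third lemma is Weyl's differencing argument on a divisible group; compare \cite{Z} for continuous characters.

\begin{lemm}\label{Weyl}
Let $\nu$ be a probability measure on $bV$, let $P_1,\dots,P_p:\RR^s\to W$ be polynomial maps, and let $B_i$ be the set of characters that are nontrivial on $E(P_i)$. For every $\eps>0$ there is an average $\lambda$ on $\RR^s$ such that
\[
\int_{B_i}|\lambda(\omega\circ P_i)|\,d\nu(\omega)<\eps\qquad(i=1,\dots,p).
\]
\end{lemm}

\begin{proof}
By Lemma \ref{Sums}(2), $B_i$ is the union over $t\in\RR^s$ of the open sets $\{\omega:\omega(P_i(t))\ne\omega(P_i(0))\}$. By inner regularity, countably many of them cover $B_i$ up to a null set. So there is a countable $\QQ$-subspace $D\subset\RR^s$ on which $\omega\circ P_i$ is nonconstant, for every $i$ and almost every $\omega\in B_i$. Let $\lambda_T$ be the uniform averages along a F\o lner sequence in $D$. By dominated convergence it suffices to show that $\lambda_T(f)\to0$ whenever $f:D\to\TT$ is nonconstant and of degree $\leqslant d$. The latter means that any $d+1$ of the operations $\partial_hf=f(\cdot+h)/f$ turn $f$ into $1$.

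We induct on $d$, the case $d=0$ being void. The $h$ for which $\partial_hf$ is constant form a subgroup $D'$. If $D'=D$, then $f$ is a multiple of a nontrivial character, and the claim is clear. Otherwise $D/D'$ is divisible and nonzero, hence infinite. Take $h_1,\dots,h_r$ distinct modulo $D'$. By induction the translates $f(\cdot+h_j)$ are asymptotically orthogonal in $L^2(\lambda_T)$, and their averages differ from $\lambda_T(f)$ by $o(1)$. Cauchy--Schwarz gives $\limsup|\lambda_T(f)|^2\leqslant1/r$, and $r$ is arbitrary.
\end{proof}

The rest of this section proves a version of Lemma \ref{Weyl} with $\SU$ in place of $\RR$. First we show that discontinuity can be detected by a bounded number of arbitrarily small vectors. The argument with an element of least norm is in the manner of de Leeuw and Glicksberg \cite{LG}.

\begin{lemm}\label{Detect}
Let $E\subset W$ be a subspace and $\nu$ a positive measure of mass $\leqslant1$, carried by the characters that are discontinuous on $E$. For every $\delta>0$ and $r\geqslant1$ there are $h_1,\dots,h_r\in E$ of norm $<\delta$ such that
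\[
\nu\{\omega:|\omega(h_j)-1|\leqslant\tfrac12\text{ for all }j\}\leqslant 8/r.
\]
\end{lemm}

\begin{proof}
Put $f_h(\omega)=\omega(h)$. Let $\mathcal C_\delta$ be the closed convex hull in $L^2(\nu)$ of $\{f_h:h\in E,\ \|h\|<\delta\}$, and let $\mathcal C=\bigcap_{\delta>0}\mathcal C_\delta$. This closed convex set contains $1$ and consists of functions bounded by $1$. It is stable under products, since $\mathcal C_\delta\mathcal C_\delta\subset\mathcal C_{2\delta}$. So its unique element $f$ of least norm satisfies $fg=f$ for all $g\in\mathcal C$.

Every weak cluster point of $f_h$ as $h\to0$ lies in $\mathcal C$. Hence the positive definite function $h\mapsto\int f_h|f|^2d\nu$ on $E$ is continuous at $0$. By Bochner's theorem and uniqueness of Fourier transforms, $|f|^2\nu$ is carried by characters continuous on $E$. Therefore $f=0$.

It follows that there is an average $\sigma$ on the $\delta$-ball of $E$ with $\|\int f_h\,d\sigma(h)\|_2^2\leqslant1/r$. If $h_1,\dots,h_r$ are drawn independently from $\sigma$, the expectation of $\|\frac1r\sum_jf_{h_j}\|_2^2$ is at most $2/r$. Choose an outcome that meets this bound, and note that $|\frac1r\sum_jf_{h_j}|\geqslant\frac12$ on the set in question.
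\end{proof}

The group $\SU$ has no unipotent elements other than $1$, but we can borrow some from a Galois conjugate. Let $Q$ be the quaternion algebra over $\QQ(\sqrt2)$ with $\mathbf i^2=\mathbf j^2=-\sqrt2$ and $\mathbf{ij}=-\mathbf{ji}$. Then $Q_\RR=Q\otimes_\QQ\RR$ is the product of Hamilton's quaternions and $\mathrm M_2(\RR)$. Let $\Gamma$ be the group of elements of reduced norm $1$ in the order $\mathcal O=\ZZ[\sqrt2,\mathbf i,\mathbf j]$. It is a cocompact, Zariski dense lattice in $\SU\times\SL$ \cite[Ch.~4]{PR}. Its projection to $\SU$ is injective with dense image, and we use this to regard $\Gamma$ as a subgroup of $\SU$.

We view $\SU$ as the unit sphere of $\RR^4$. This gives a meaning to polynomial maps on $\SU^n$, and a metric on $\SU^n$, the sum of the Euclidean distances in the factors. The next lemma is close to known results on semisimple groups acting on tori \cite{GS,HS}. What we need from it is that $q$ and $C$ are uniform.

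\begin{lemm}\label{Arith}
Given $n$ and $d$, there is a sequence of averages $\lambda_T$ on $\Gamma^n$ with the following properties.
\begin{enumerate}
\item[$(1)$] The limit of $\lambda_T(\omega\circ P)$ exists for every $\omega\in bV$ and every polynomial map $P:\SU^n\to W$ of degree $\leqslant d$.
\item[$(2)$] For every $\eps>0$ there are an integer $q\geqslant1$ and a constant $C$, independent of $\omega$ and $P$, such that if this limit has modulus $>\eps$, then $\gamma\mapsto\omega(qP(\gamma))$ is $C$-Lipschitz on $\Gamma^n$.
\end{enumerate}
\end{lemm}

\begin{proof}
We use two theorems on an Ad-unipotent one-parameter subgroup $U=\{U_t\}$ of a connected Lie group $\mathcal G$, acting on a compact quotient $Y$ of $\mathcal G$ by a discrete subgroup.
\begin{itemize}
\item Ratner \cite{R}: for every $y\in Y$, the measures $\frac1T\int_0^T\delta_{U_ty}\,dt$ converge to an ergodic $U$-invariant probability measure $\mu_y$ with support $\overline{Uy}$.
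\item Mozes--Shah \cite[Theorem 1.1]{MS}: if ergodic $U$-invariant probability measures $\mu_i$ converge to $\mu$, then $\supp\mu$ is an orbit of the stabilizer of $\mu$ in $\mathcal G$, and there are $g_i\to1$ in $\mathcal G$ with $\supp\mu_i\subset g_i\supp\mu$ for all large $i$.
\end{itemize}

\emph{Reduction to a torus.} Put $H=(\SU\times\SL)^n$, $H_1=\SL^n$ and $\Delta=\Gamma^n\subset H$. Let $H$ act by left multiplication on $M_0=\bigoplus_{j\leqslant d}(Q_\RR^n)^{\otimes j}$. Then $\Delta$ preserves the lattice $\bigoplus_j(\mathcal O^n)^{\otimes j}$, which contains $m_0=\sum_j1^{\otimes j}$. Each $P$ of degree $\leqslant d$ has the form $P(\gamma)=\ell(\gamma m_0)$ with $\ell:M_0\to W$ linear.

The module $M_0$ is the direct sum of its fixed vectors and the span of all $(h-1)M_0$. By Zariski density both summands can be computed with $\Delta$ in place of $H$, so they are rational. Let $m$ be the component of $m_0$ in the second one. Then $\Delta m$ generates a discrete group $\Lambda$, whose span $M$ is an $H$-module without nonzero fixed vectors. We have
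\[
\omega(P(\gamma))=\omega(\ell(m_0-m))\,x(\gamma m),\qquad x=\omega\circ\ell|_\Lambda.
\]
Here $x$ lies in the torus $\widehat\Lambda=M^*/\Lambda^*$, where $\Lambda^*=\{b\in M^*:\la b,\Lambda\ra\subset2\pi\ZZ\}$. This torus depends only on $n$ and $d$.

\emph{The averages.} Let $\mathcal G=H\ltimes M^*$ and $Y=\mathcal G/(\Delta\ltimes\Lambda^*)$. The points of $Y$ are the classes $[h,x]$ with $h\in H$, $x\in\widehat\Lambda$ and $[h\gamma,x]=[h,\gamma x]$ for $\gamma\in\Delta$. The action is
\[
h'[h,x]=[h'h,x],\qquad a[h,x]=[h,x+h^{-1}a]\qquad(h'\in H,\ a\in M^*).
\]
Let $U$ be the upper unipotent subgroup of $\SL$, embedded diagonally in $H_1$. As $\Gamma$ is dense in $\SU$, the group $\SL$ is ergodic on $(\SU\times\SL)/\Gamma$, hence mixing by the Howe--Moore theorem \cite{HM}. So $U$ is ergodic on $H/\Delta$.

Choose a continuous, compactly supported $\beta\geqslant0$ on $H$ with $\sum_{\gamma\in\Delta}\beta(h\gamma)=1$ for all $h$, and normalize Haar measure by $\int\beta=1$. For $T=1,2,\dots$ put
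\[
\lambda_T(\{\gamma\})=\frac1T\int_0^T\!\!\int_H\beta(h)\beta(U_th\gamma)\,dh\,dt,
\qquad
\Phi[h,x]=\sum_{\gamma\in\Delta}\beta(h\gamma)\,x(\gamma m).
\]
Then $\lambda_T$ is an average on $\Delta$, and $\Phi$ is a continuous function on $Y$. By Ratner's theorem and dominated convergence,
\[
\int x(\gamma m)\,d\lambda_T(\gamma)\longrightarrow A(x):=\int_H\beta(h)\,\mu_{[h,x]}(\Phi)\,dh .
\]
This proves (1).

\emph{Uniformity.} We claim that there are $q$ and $R$ such that $|A(x)|>\eps$ implies
\begin{equation}\label{major}
x=\xi+b,\quad\text{where $q\xi=0$ and $b\in M^*$ is $H_1$-fixed of norm $\leqslant R$.}
\end{equation}
This will prove (2). Indeed we then have $x(q\gamma m)=\ee^{\ii q\la\gamma^{-1}b,m\ra}$, a smooth function of the component of $\gamma$ in $\SU^n$, with derivative $O(qR)$.

Suppose instead that $|A(x_i)|>\eps$ while \eqref{major} fails for $x_i$ with $q=i!$ and $R=i$. There are only countably many $b\in M^*$ for which $x_i-b$ has finite order. If such a $b$ is not $H_1$-fixed, then the $h$ for which $hb$ is $U$-fixed form a proper analytic subset of $H$, because the conjugates of $U$ generate $H_1$. Using also the ergodic theorem on $H/\Delta$, we can therefore choose $h_i\in\supp\beta$ so that, with $\mu_i=\mu_{[h_i,x_i]}$:
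\begin{enumerate}
\item[(i)] $|\mu_i(\Phi)|>\eps$;
\item[(ii)] $\mu_i$ projects to Haar measure on $H/\Delta$;
\item[(iii)] if $x_i-b$ has finite order and $h_ib$ is $U$-fixed, then $b$ is $H_1$-fixed.
\end{enumerate}
Pass to a subsequence with $\mu_i\to\mu$, and let $L$ be the stabilizer of $\mu$, with Lie algebra $\mathfrak l$. The $L$-orbit $\supp\mu$ projects onto $H/\Delta$ by (ii), so $\mathfrak l$ projects onto $\mathfrak h$. Hence $M_1=\mathfrak l\cap M^*$ is an $H$-submodule of $M^*$.

Suppose $M_1\ne0$. As $Hm$ spans $M$, no vector $h\gamma m$ is orthogonal to $M_1$. So for fixed $[h,x]$,
\[
\Phi(a[h,x])=\sum_\gamma\beta(h\gamma)\,x(\gamma m)\,\ee^{\ii\la a,h\gamma m\ra}
\]
is a finite combination of nontrivial characters of $a\in M_1$. Since $\mu$ is $M_1$-invariant, averaging over large balls of $M_1$ gives $\mu(\Phi)=0$, contrary to (i).

Thus $M_1=0$, and $\mathfrak l$ is the graph of a cocycle $\mathfrak h\to M^*$. By Whitehead's lemma the identity component of $L$ is $aHa^{-1}$ for some $a\in M^*$. Its orbits are open in the compact orbit $\supp\mu$, so $a^{-1}\supp\mu$ is a finite union of compact $H$-orbits. Each of these meets the fibre $\{[1,x]:x\in\widehat\Lambda\}$ in a $\Delta$-orbit which is countable and compact, hence finite by Baire's theorem. A subgroup of finite index in $\Delta$ is Zariski dense, so it fixes no nonzero vector of $M^*$, and its fixed points in $\widehat\Lambda$ form a finite group. Consequently there is $q\geqslant1$ with
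\[
\supp\mu\subset aY_q,\qquad Y_q=\{[h,\xi]:h\in H,\ q\xi=0\}.
\]
As $Y_q$ is $H$-invariant, the Mozes--Shah theorem now gives $a_i\to a$ in $M^*$ with $\supp\mu_i\subset a_iY_q$ for large $i$. In particular $[U_th_i,x_i]\in a_iY_q$, that is,
\[
q(x_i-h_i^{-1}U_{-t}a_i)=0\quad\text{in }\widehat\Lambda,\qquad\text{for all }t\in\RR.
\]
Since $\Lambda^*$ is discrete, $U_{-t}a_i$ is independent of $t$. By (iii) the vectors $b_i=h_i^{-1}a_i$ are $H_1$-fixed. They are bounded and $q(x_i-b_i)=0$, which contradicts the choice of $x_i$ for large $i$.
\end{proof}

Lemma \ref{Arith} sees only the countable group $\Gamma^n$, on which a discontinuous function may well be Lipschitz. Our last lemma overcomes this by composing $P$ with products of conjugations by arbitrary elements of $\SU$, all of the same degree.

\begin{lemm}\label{Sphere}
Let $\nu$ be a probability measure on $bV$, let $P_1,\dots,P_p:\SU^s\to W$ be polynomial maps, and let $B_i$ be the set of characters that are discontinuous on $E(P_i)$. For every $\eps>0$ there is an average $\lambda$ on $\SU^s$ such that
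\[
\int_{B_i}|\lambda(\omega\circ P_i)|\,d\nu(\omega)<\eps\qquad(i=1,\dots,p).
\]
\end{lemm}

\begin{proof}
We obtain the bound $3\eps$, which suffices. Put $S=\SU^s$ and fix an integer $r\geqslant8/\eps$. For each $P_i$ choose $x_{i1},\dots,x_{ie}\in\Gamma^s$ as in Lemma \ref{Sums}(1), adding points if necessary so that $e$ does not depend on $i$. Let $\tau$ run, in a fixed order, over the $J=pre$ triples $(i,j,l)$ with $i\leqslant p$, $j\leqslant r$, $l\leqslant e$. For parameters $a=(a_\tau,a'_\tau)_\tau\in S^{2J}$, define $w_a:S^{2J+1}\to S$ by
\[
w_a\bigl((\gamma_\tau,\gamma'_\tau)_\tau,\gamma_*\bigr)
=\Bigl(\prod_\tau a_\tau\gamma_\tau a_\tau^{-1}\;a'_\tau\gamma'_\tau(a'_\tau)^{-1}\Bigr)\gamma_* .
\]
The maps $P_i\circ w_a$ are polynomial on $\SU^n$, where $n=s(2J+1)$, of degree at most $d=(2J+1)\max_i\deg P_i$. Lemma \ref{Arith} therefore gives $\lambda_T$, $q$ and $C$ \emph{before} $a$ is chosen.

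Take $\gamma_0\in\Gamma^s$ with no component equal to $\pm1$, and with $2eC\dist(\gamma_0,1)\leqslant\frac12$. The products of a conjugate of $\gamma_0$ and a conjugate of $\gamma_0^{-1}$ fill a neighborhood $O$ of $1$ in $S$. To see this in one factor, note that for imaginary unit quaternions $\mathbf n,\mathbf n'$, the real part of $(\cos\theta+\mathbf n\sin\theta)(\cos\theta-\mathbf n'\sin\theta)$ takes every value in $[\cos2\theta,1]$, and that the real part determines the conjugacy class.

By Lemma \ref{Sums}(1) there is $\delta>0$ such that, for each $i$, every $h\in E(P_i)$ of norm $<\delta$ equals $q\sum_l(P_i(c_lx_{il})-P_i(x_{il}))$ for some $c_l\in O$. Apply Lemma \ref{Detect} to $\nu|_{B_i}$ with this $\delta$. It gives vectors
\[
h_{ij}=q\sum_{l=1}^e\bigl(P_i(c_{ijl}x_{il})-P_i(x_{il})\bigr),\qquad c_{ijl}\in O,\quad j=1,\dots,r.
\]
Now choose $a$ so that $c_\tau=a_\tau\gamma_0a_\tau^{-1}\,a'_\tau\gamma_0^{-1}(a'_\tau)^{-1}$ for every $\tau$.

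For $\tau=(i,j,l)$, the map $w_a$ takes the value $x_{il}$ when $\gamma_*=x_{il}$ and all other variables are $1$. It takes the value $c_\tau x_{il}$ if we then change $(\gamma_\tau,\gamma'_\tau)$ to $(\gamma_0,\gamma_0^{-1})$. These two points of $\Gamma^n$ are at distance $2\dist(\gamma_0,1)$. So if $|\lim_T\lambda_T(\omega\circ P_i\circ w_a)|>\eps$, Lemma \ref{Arith}(2) gives
\[
|\omega(h_{ij})-1|\leqslant\sum_{l=1}^e\bigl|\omega(qP_i(c_{ijl}x_{il}))-\omega(qP_i(x_{il}))\bigr|\leqslant\tfrac12
\qquad(j=1,\dots,r).
\]
By the choice of the $h_{ij}$, the $\omega\in B_i$ with this property have measure at most $8/r\leqslant\eps$. Hence $\int_{B_i}|\lim_T\lambda_T(\omega\circ P_i\circ w_a)|\,d\nu\leqslant2\eps$. By dominated convergence, the image $\lambda$ of $\lambda_T$ under $w_a$ has the required property for large $T$.
\end{proof}

\section{Proof of Theorem \ref{Gen}}

For $u\in W$, let $[K,u]$ and $[N,u]$ be the spans of the differences of points of $Ku$ and of $Nu$. For $\omega\in bV$, let $W'_\omega$ be the linear subspace of all $u$ such that $\omega$ is trivial on $[N,u]$. By Lemma \ref{Sums}(2),
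\begin{equation}\label{tame}
u\in W_\omega\iff Ku\subset W'_\omega\ \text{ and }\ \omega\text{ is continuous on }[K,u].
\end{equation}
So $W_\omega$ is a linear subspace, and $\Omega_u=\{\omega:u\in W_\omega\}$ is $\sigma$-compact. Since $N$ is normal, the condition that the definition of $W_\omega$ puts on the function $g\mapsto\omega(gu)$ is preserved by left and right translations. Hence $W_\omega$ and $\Omega_u$ are $G$-invariant. The measure $\eta_\omega$ has support $K\omega+bV_\omega$, and its Fourier transform is
\begin{equation}\label{eta}
\hat\eta_\omega(u)=\int_K\omega(ku)\,dk\quad\text{if }u\in W_\omega,
\qquad\hat\eta_\omega(u)=0\quad\text{otherwise.}
\end{equation}

For an average $\lambda$ on $G$, write $\lambda(\omega,u)=\int\omega(gu)\,d\lambda(g)$. We claim that for every probability measure $\nu$ on $bV$, every finite $F\subset W$ and every $\eps>0$, there is $\lambda$ with
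\begin{equation}\label{key}
\int_{bV\setminus\Omega_u}|\lambda(\omega,u)|\,d\nu(\omega)<3\eps\qquad(u\in F).\tag{$*$}
\end{equation}

First we parametrize $N$ and $K$. A noncompact simple Lie algebra is spanned by its nilpotent elements, so $\mathfrak n$ has a basis of nilpotent operators $Z_j$. Then $t\mapsto\prod_j\exp(t_jZ_j)$ is a polynomial map whose image is a neighborhood of $1$ in $N$. Likewise $\mathfrak k$ is spanned by subalgebras isomorphic to $\mathfrak{su}(2)$, and the representations of $\SU$ are polynomial. So a product of homomorphisms gives a polynomial map from some $\SU^s$ onto a neighborhood of $1$ in $K$. Applying these maps to a vector $u$, we get polynomial maps $P$ for which, by analyticity, $E(P)$ is $[N,u]$ and $[K,u]$ respectively.

Fix an integer $r>\dim W/\eps$. The proof of Lemma \ref{Position} gives $k_1,\dots,k_r\in K$ that satisfy its conclusion for all the maps $k\mapsto ku$, $u\in F$, at once. Let $\kappa=\frac1r\sum_j\delta_{k_j}$. Let $\lambda_K$ be the average on $K$ obtained from Lemma \ref{Sphere} for the vectors $k_ju$. Then let $\lambda_N$ be the average on $N$ obtained from Lemma \ref{Weyl} for the vectors $kk_ju$ with $k\in\supp\lambda_K$. Put $\lambda=\lambda_N*\lambda_K*\kappa$, so that
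\[
\lambda(\omega,u)=\int\frac1r\sum_{j=1}^r\lambda_N(\omega,kk_ju)\,d\lambda_K(k).
\]
By \eqref{tame}, the characters $\omega\notin\Omega_u$ are of two kinds.

Suppose $Ku\not\subset W'_\omega$. For each $k$ the subspace $k^{-1}W'_\omega$ does not contain $Ku$, so $kk_ju\in W'_\omega$ for at most $\dim W$ indices $j$. These terms contribute less than $\eps$ to \eqref{key}. In the other terms $\omega$ is nontrivial on $[N,kk_ju]$, so they contribute less than $\eps$ by the choice of $\lambda_N$.

Suppose $Ku\subset W'_\omega$. Then $\omega$ is discontinuous on $[K,u]=[K,k_ju]$, and $\lambda(\omega,u)=\frac1r\sum_j\lambda_K(\omega,k_ju)$. These $\omega$ contribute less than $\eps$ by the choice of $\lambda_K$. This proves \eqref{key}.

\medskip
(a) The set $K\omega+bV_\omega$ is compact and contains $G\omega$. For the reverse inclusion it suffices to show that $\eta_\omega$ is a weak$*$ limit of averages on $G\omega$. By Stone--Weierstrass, we need only approximate its Fourier transform on a given finite set $F$.

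For $u\in F\cap W_\omega$, the functions $k\mapsto\omega(gku)$, $g\in G$, are the left translates of one continuous function on $K$. By equicontinuity there is an average $\kappa'$ on $K$ that integrates each of them to within $\eps$ of $\hat\eta_\omega(u)$. Now take $\lambda$ from \eqref{key}, for $\nu=\delta_\omega$ and the finite set $(\supp\kappa')F$. Since the complement of $W_\omega$ is $K$-invariant, \eqref{eta} gives
\[
|(\lambda*\kappa')(\omega,u)-\hat\eta_\omega(u)|<3\eps\qquad\text{for all }u\in F.
\]
The image of $\lambda*\kappa'$ under $g\mapsto g^{-1}\omega$ is the required average.

\medskip
(b) Fix $u\in W$. The restriction of $\nu$ to $bV\setminus\Omega_u$ is invariant, so it gives $\omega(u)$ and $\lambda(\omega,u)$ the same integral for every $\lambda$. By \eqref{key} this integral is $0$. Hence $\hat\nu(u)=\int_{\Omega_u}\omega(ku)\,d\nu(\omega)$ for every $k\in K$.

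On $\Omega_u$ we have $\omega(ku)=\omega(u)\,\ee^{\ii\la c(\omega),ku-u\ra}$, where $c(\omega)\in[K,u]^*$ represents the restriction of $\omega$ to $[K,u]$. The map $c$ is continuous on each of the compact sets $\{\|c\|\leqslant j\}$, so $\omega(ku)$ is jointly measurable on $K\times\Omega_u$. Integrating over $K$ and using Fubini's theorem and \eqref{eta}, we get $\hat\nu(u)=\int\hat\eta_\omega(u)\,d\nu(\omega)$, which is (b). \qed

\section{Proof of Theorem \ref{Slab}}

Let $v+E$ be the affine hull of $Gv$. Suppose first that $Gv$ is covered by slabs $|\la u_j,\cdot\ra|\leqslant c_j$, $j=1,\dots,r$, with $u_j|_E\ne0$. After rescaling each $u_j$ by a small generic factor, we may assume that $c_j\leqslant1$ and that the $u_j|_E$ are linearly independent over $\QQ$. By Kronecker's theorem the morphism $w\mapsto(\ee^{\ii\la u_j,w\ra})_j$, which extends to $bV$, maps $v+E$ onto a dense subset of $\TT^r$. But the image of $Gv$ stays away from $(-1,\dots,-1)$. So $Gv$ is not Bohr dense in $v+E$.

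Suppose now that there is no such covering. Put $f_u(g)=\la u,gv\ra$, and let $F$ be a finite set of $u$ with $f_u$ nonconstant. It suffices to find, for each $\eps>0$, a probability measure on $G$ against which all the $\ee^{\ii f_u}$, $u\in F$, have integral of modulus $<\eps$. The images of these measures on $Gv$ will then converge to Haar measure on $v+bE$.

The derivative of $f_u$ along the right-invariant vector field $Z\in\mathfrak g$ is $f_{u\circ Z}$. Let $F_0$ be the set of $u\in F$ for which all these derivatives are constant. For such $u$, the function $f_u-f_u(1)$ is a nonzero homomorphism $G\to\RR$. So a high convolution power $\sigma$ of any absolutely continuous probability measure on $G$ satisfies
\[
\Bigl|\int\ee^{\ii f_u(gg')}\,d\sigma(g)\Bigr|<\eps\qquad(u\in F_0,\ g'\in G).
\]
For each $u\in F\setminus F_0$, choose $Z_u$ with $f_{u\circ Z_u}$ nonconstant. By hypothesis there are $g_n\in G$ such that $|\la u,Z_ug_nv\ra|\to\infty$ for all these $u$ at once. Let $P:G\to\operatorname{End}V$ be the representation. The linear forms $\ell_n(A)=\la u,Ag_nv\ra$ tend to infinity on $E(P)$, because $E(P)$ contains the operator $Z_u$. By Lemma \ref{Sums}(3), $\int\ee^{\ii f_u(gg_n)}d\sigma(g)\to0$. So the right translate of $\sigma$ by $g_n$ has the required property for large $n$. \qed

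\section{Proof of Theorem \ref{Irr}}

Replace $G$ by its image. Being irreducible, it is reductive: $G=G'C$, where $G'$ is connected, semisimple and nontrivial, and $C$ is connected and central. By Schur's lemma $C$ lies in a field of operators isomorphic to $\RR$ or $\CC$. We apply Theorem \ref{Gen} to $G'=KN$, and the notations $W_\omega$, $\Omega_u$, $\eta_\omega$ refer to this group.

Put $\Omega=\{\omega:W_\omega=W\}$. Here both $K$ and $N$ are normal in $G$, so $\sum_u[K,u]$ and $\sum_u[N,u]$ are $G$-submodules. Each equals $W$ unless the group in question is trivial. By \eqref{tame}, therefore, $\Omega=\{0\}$ if $N\ne1$, and $\Omega=V$ if $N=1$. Moreover
\begin{equation}\label{center}
Cu\not\subset W_\omega\qquad\text{whenever }\omega\notin\Omega\text{ and }u\ne0,
\end{equation}
because $W_\omega$ is $G'$-invariant and $G'Cu$ spans $W$.

Let $\omega\notin\Omega$, and let $F\subset W\setminus\{0\}$ be finite. By \eqref{center} and analyticity, some $z\in C$ satisfies $zF\cap W_\omega=\emptyset$. The measure $z^{-1}\eta_\omega$ is carried by $\overline{G\omega}$, by Theorem \ref{Gen}(a), and its Fourier transform vanishes on $F$. So Haar measure is a weak$*$ limit of measures on $\overline{G\omega}$, and $\overline{G\omega}=bV$.

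Next let $\nu$ be a $G$-invariant probability measure with $\nu(\Omega)=0$, and let $u\ne0$. Choose $z_1,\dots,z_r\in C$ by Lemma \ref{Position} for the map $z\mapsto zu$. Theorem \ref{Gen}(b) and \eqref{center} give
\[
r\,|\hat\nu(u)|=\sum_j|\hat\nu(z_ju)|\leqslant\sum_j\nu(\Omega_{z_ju})\leqslant\dim W.
\]
As $r$ is arbitrary, $\hat\nu(u)=0$, and $\nu$ is Haar measure. Conversely, Haar measure is invariant and vanishes on $V$, a Borel subgroup of infinite index.

If $N\ne1$, or if $G$ is bounded, then $\Omega=V_0$ and we are done. In the remaining case $\Omega=V$ and $V_0=\{0\}$, and $C$ contains a scalar $z$ with $|z|>1$. By Poincar\'e recurrence, an invariant probability measure then gives no mass to $V\setminus\{0\}$, which completes (b). For (a), let $v\in V\setminus\{0\}$. By irreducibility the affine hull of $Gv$ is $V$. Given finitely many nonzero $u_j\in W$, analyticity provides $g$ with $\la u_j,gv\ra\ne0$ for all $j$. Along a sequence of $n\to\infty$ with $(z/|z|)^n\to1$, all the $|\la u_j,z^ngv\ra|$ tend to infinity. So $Gv$ is dense in $bV$ by Theorem \ref{Slab}. \qed

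\section{Outlook}

The hypothesis on the radical in Theorem \ref{Gen} cannot be dropped. One obstruction is the hyperbola of \cite{HZ}, which lies in two slabs. There is another that occurs only outside $V$, and already for the circle $K=\TT$ acting by scalars on $W=\CC^2$. Let $R$ be the valuation ring of an extension to $\CC$ of the $5$-adic valuation, and let $\chi$ be a nontrivial additive character of $\CC$ that is trivial on $R$. As $R$ is dense, $\chi$ is discontinuous. Put $\omega(w_1,w_2)=\chi(w_1)\chi(\overline{w_2})$. Neither basis vector lies in $W_\omega$, so evaluation at the basis vectors maps $bV_\omega$ onto a subtorus of $\TT^2$ that projects onto both factors. But if $|z|=1$, then $z$ or $\bar z=z^{-1}$ lies in $R$. So the image of $K\omega$ is contained in $(\TT\times\{1\})\cup(\{1\}\times\TT)$, which contains no coset of such a subtorus.

Theorem \ref{Irr} leaves out the abelian groups, which act irreducibly only in dimensions $1$ and $2$. We do not know whether its conclusion holds for the circle, or for a logarithmic spiral, acting on $\CC$. The conjugations in Lemma \ref{Sphere} are of no use there, although \cite[Theorem 2.3]{O} suggests a positive answer for the circle.

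\begin{thebibliography}{KKV26}

\bibitem[BF20]{BF} B. Bekka and C. Francini, Characters of algebraic groups over number fields, arXiv:2002.07497.

\bibitem[C56]{C} M. M. Crum, On positive-definite functions, \emph{Proc. London Math. Soc.} (3) \textbf{6} (1956), 548--560.

\bibitem[GS04]{GS} Y. Guivarc'h and A. N. Starkov, Orbits of linear group actions, random walks on homogeneous spaces and toral automorphisms, \emph{Ergodic Theory Dynam. Systems} \textbf{24} (2004), 767--802.

\bibitem[HM79]{HM} R. Howe and C. C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} \textbf{32} (1979), 72--96.

\bibitem[HS22]{HS} W. He and N. de Saxc\'e, Semisimple random walks on the torus, arXiv:2204.11453.

\bibitem[HZ15]{HZ} R. Howe and F. Ziegler, Bohr density of simple linear group orbits, \emph{Ergodic Theory Dynam. Systems} \textbf{35} (2015), 910--914; arXiv:1211.3783.

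\bibitem[K73]{K} Y. Katznelson, Sequences of integers dense in the Bohr group, \emph{Proc. Roy. Inst. Tech. (Stockholm)} (1973), 79--86.

\bibitem[KKV26]{KKV} M. Koshelev, A. Kupavskii and V. Voronov, Ordinary and measurable colorings of Euclidean three-space, arXiv:2610.18907.

\bibitem[LG65]{LG} K. de Leeuw and I. Glicksberg, The decomposition of certain group representations, \emph{J. Analyse Math.} \textbf{15} (1965), 135--192.

\bibitem[MS95]{MS} S. Mozes and N. Shah, On the space of ergodic invariant measures of unipotent flows, \emph{Ergodic Theory Dynam. Systems} \textbf{15} (1995), 149--159.

\bibitem[O26]{O} OpenAI, The Euclidean plane is not five-colorable, preprint, 23 September 2026, \texttt{github.com/openai/math}.

\bibitem[PR94]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem[R91]{R} M. Ratner, Raghunathan's topological conjecture and distributions of unipotent flows, \emph{Duke Math. J.} \textbf{63} (1991), 235--280.

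\bibitem[Z93]{Z} F. Ziegler, Subsets of $\RR^n$ which become dense in any compact group, \emph{J. Algebraic Geom.} \textbf{2} (1993), 385--387.

\end{thebibliography}

\end{document}
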